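\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem{prop}{PROPOSITION}
\newtheorem{prob}{PROBLEM}
\newtheorem{rem}{REMARK}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title{Mahler's problem and the multiplicative Markoff--Lagrange spectrum for almost every base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $\alpha>1$ and an interval $U\subseteq\R/\Z$, we ask whether some progression $(\xi\alpha^n)_{n\ge0}$ with $\xi>0$ stays in $U$ forever. The case $\alpha=3/2$, $U=[0,1/2)$ is Mahler's problem. Counting suggests that the critical length of $U$ is $1/\alpha$. We prove this for almost every $\alpha\ge11/4$, and show that above the critical length the set of such $\xi$ has Hausdorff dimension $1+\log|U|/\log\alpha$. Non-existence below the critical length is proved for almost every $\alpha>1$.

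For almost every $\alpha\ge11/4$ we also show that the set of values of $\limsup\|\xi\alpha^n\|$ is exactly $\{0\}\cup[1/(2\alpha),1/2]$, and that each value in $[1/(2\alpha),1/2)$ is taken on a $\bP^0_3$-complete set. The analogues of Mahler's $Z$-numbers exist for almost every $\alpha\ge2.1$ and for almost no $\alpha<2$.
\end{abstract}

\maketitle

\section{Introduction}

When $\alpha$ is an integer or a Pisot number, the fractional parts of $\xi\alpha^n$ are coded by digit sequences that can be cut and concatenated freely. Kaneko and Mance \cite{KM} used such a coding to prove that the set of numbers normal in a Pisot base is $\bP^0_3$-complete. They also treated integer recurrence sequences in which every expanding root has a free coefficient. For a single progression with a general ratio, no such coding is available. They illustrate this with the \emph{multiplicative Markoff--Lagrange spectrum}
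\[
\mathcal L(\alpha):=\Big\{\limsup_{n\to\infty}\|\xi\alpha^n\|\ \Big|\ \xi\in\R\Big\},
\]
where $\|\cdot\|$ is the distance to $\Z$. This set is closed for Pisot numbers \cite{AK}. For $\alpha=10+3\sqrt2$ it is not known to be closed, although its two-parameter analogue is (see \cite{KM}).

A statement about frequencies tolerates errors on a sparse set of times. To compute $\mathcal L(\alpha)$ one must satisfy a constraint at \emph{every} time, which is also the difficulty in Mahler's problem. We overcome it for almost every $\alpha\ge11/4$.

We put $\T:=\R/\Z$ and write $|U|$ for Lebesgue measure. Logarithms are natural.

\subsection{Distribution of geometric sequences modulo one}
For $U\subseteq\T$, set
\[
\mathcal Z(\alpha,U):=\{\xi>0\mid \xi\alpha^n\in U\pmod 1\text{ for every }n\ge0\}.
\]
Elements of $\mathcal Z(\alpha,[0,1/2))$ are called \emph{$Z$-numbers} in base $\alpha$. Mahler \cite{Ma} asked whether they exist in base $3/2$. If the constraints were independent, about $(\alpha|U|)^n$ intervals of length $\alpha^{-n}$ would survive the first $n$ of them. So one expects a transition at $|U|=1/\alpha$.

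The classical results lie on either side of this value. Tijdeman's nested interval argument \cite{Ti} shows that $\mathcal Z(\alpha,U)\ne\emptyset$ for closed intervals of length $1/(\alpha-1)$. This gives $Z$-numbers for $\alpha>3$, and Dubickas \cite{Du} found some smaller bases that have them. For $\alpha$ near $1$, Peres and Schlag \cite{PS} showed that an interval of length $c(\alpha-1)/|\log(\alpha-1)|$ can be avoided. In the other direction, Pisot showed that only countably many pairs with $\xi\neq 0$ satisfy $\limsup\|\xi\alpha^n\|<1/(2(1+\alpha)^2)$; see \cite[Chapter 2]{Bu}. For $\alpha=p/q$, every interval containing such a progression has length at least $1/p$ \cite{FLP}.

Our results are stated in Section \ref{sec:main}. Section \ref{sec:prel} bounds the number of surviving intervals from above, for every transcendental base. Such a bound cannot prevent all survivors from dying at a single step. Section \ref{sec:step} rules this out by letting $\alpha$ vary. Locally, the pairs $(\xi,\alpha)$ produce the sequences $(t_1+jt_2)\alpha^j$. This family expands area by $\alpha^2$ per step, which leaves enough room for Fourier analysis.

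Several ideas have earlier sources. Proposition \ref{prop:upper} is a counterpart of the dimension theorems for self-similar measures of Hochman \cite{Ho} and Varj\'u \cite{Va}, and of the recent solution of the exact overlaps conjecture \cite{OA,KK}. Our proof does not use those results. The repeated observations in Lemma \ref{lem:scales} recall arguments for Reed--Muller codes \cite{RP}. Lemma \ref{lem:sparse} is a form of the Erd\H os--Kahane argument (see \cite{PSS}), and combining it with a dimension estimate is Shmerkin's idea \cite{Sh}. Passing to the Fourier transform of the square root of a density is familiar from Regev's work on lattices \cite{Re}. The induction in Lemma \ref{lem:ind} is in the style of \cite{PS}.

\subsection{Borel hierarchy}
A subset of $\R$ is $\bP^0_3$ if it is a countable intersection of $F_\sigma$ sets. It is $\bP^0_3$-complete if, in addition, its complement is not $\bP^0_3$. As in \cite{KM}, we prove completeness by a continuous reduction from
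\[
\mathcal C_3:=\{\beta\in\N^{\N}\mid \beta(m)\to\infty\},
\]
which is $\bP^0_3$-complete \cite[Section 23]{Ke}.

\section{Main results}\label{sec:main}

For $0<\ell\le1$, define a probability vector on $\Z$ and its entropy by
\[
p_0:=\ell,\qquad p_c:=\frac{\sin^2(\pi c\ell)}{\pi^2c^2\ell}\quad(c\ne0),\qquad \eta(\ell):=-\sum_{c\in\Z}p_c\log p_c .
\]
The function $\eta$ is continuous, by dominated convergence.

\begin{theorem}\label{th:1}
For almost every $\alpha>1$ the following hold.
\begin{enumerate}
\item For every $\xi\ne0$, the set of limit points of $(\xi\alpha^n)_{n\ge0}$ in $\T$ has measure at least $1/\alpha$.
\item For every interval $U$ with $|U|>1/\alpha$ and $\eta(|U|)<2\log\alpha$,
\[
\dim_H\mathcal Z(\alpha,U)=1+\frac{\log|U|}{\log\alpha}>0 .
\]
If $\alpha\ge11/4$, the condition on $\eta$ follows from $|U|>1/\alpha$.
\end{enumerate}
\end{theorem}

Put $E(\alpha,s):=\{\xi\in\R\mid\limsup\|\xi\alpha^n\|=s\}$.

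\begin{theorem}\label{th:2}
For almost every $\alpha\ge11/4$, the set $E(\alpha,s)$ is empty for $0<s<1/(2\alpha)$ and $\bP^0_3$-complete for $1/(2\alpha)\le s<1/2$. In particular,
\[
\mathcal L(\alpha)=\{0\}\cup\Big[\frac1{2\alpha},\frac12\Big],
\]
and this set is closed.
\end{theorem}

\begin{ex}
For almost every $\alpha<2$ there are no $Z$-numbers. On the other hand,
\[
\eta(1/2)=\log\pi+\frac8{\pi^2}\sum_{c\ge1\text{ odd}}\frac{\log c}{c^2}=1.48364\ldots<1.48387\ldots=2\log2.1 .
\]
Hence for almost every $\alpha\ge2.1$ the $Z$-numbers form a set of dimension $1-\log2/\log\alpha$.
\end{ex}

\begin{ex}
For almost every $\alpha\ge11/4$, the shortest closed interval that contains all limit points of a nonzero progression $(\xi\alpha^n)$ has length exactly $1/\alpha$.
\end{ex}

\begin{rem}
These are metric statements. They do not decide any individual base, such as $3/2$ or $10+3\sqrt2$. For $\alpha<11/4$ we obtain existence only under the condition on $\eta$.
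\end{rem}

\section{Preliminaries}\label{sec:prel}

We write $H$, $h$ and $I(\cdot\,;\cdot)$ for Shannon entropy, differential entropy and mutual information. For a random point $Y\in\T^n$, let $D(Y)$ be the relative entropy of its law with respect to Lebesgue measure. If $u$ is independent of $Y$ and $w(u)\in\T^n$, then
\begin{equation}\label{eq:chain}
D(Y)=D(Y+w(u))+I(u;Y+w(u)).
\end{equation}

\subsection{An upper bound for transcendental bases}
Let $\Omega:=\T^{\Z}$ and $d\in\{1,2\}$. For $t\in\R^d$ put
\[
v(t)=v_\alpha(t):=\big((t_1+jt_2)\alpha^j\big)_{j\in\Z}\in\Omega,
\]
where $t_2=0$ if $d=1$. For $F:\T^k\to[0,\infty)$, set
\[
F_n(x):=\prod_{0\le i<n}F(x_{ik},\dots,x_{ik+k-1}),\qquad
\Lambda_n:=\sup_{\omega\in\Omega}\int_{[0,1]^d}F_n(\omega+v(t))\,dt .
\]

\begin{prop}\label{prop:upper}
Let $F$ be upper semicontinuous. Uniformly for $\alpha$ in any compact set of transcendental numbers greater than $1$,
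\[
\Lambda_n\le e^{o(n)}\max\Big\{\int F,\ \alpha^{-dk}\max F\Big\}^n .
\]
If a bounded number of such products are placed on consecutive ranges of coordinates, of total length $n$, then the corresponding bounds multiply, up to a factor $e^{o(n)}$.
\end{prop}

We first fix a transcendental $\alpha$ and prove three lemmas. Let $S$ be the left shift of $\Omega$ by $k$ places. Then $Sv(t)=v(At)$, where $At=\alpha^k(t_1+kt_2,t_2)$ for $d=2$ and $At=\alpha^kt$ for $d=1$.

Let $K$ be a strictly positive trigonometric polynomial with integral $1$, and let $z\in\Omega$ have independent coordinates with density $K*K$. Let $u_i$ $(i\in\Z)$ be uniform on $[0,1]^d$, and put $\sigma_p:=\sum_{i\le p}A^iu_i$. These auxiliary variables are independent of one another and of everything else. The law of $\sigma_p$ is that of $A^p\sigma_0$. The density $g$ of $\sigma_0$ is bounded, has compact support, and satisfies $\|g(\cdot+w)-g\|_1\le C|w|$.

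\begin{lem}\label{lem:tail}
Let $\mu$ be an ergodic $S$-invariant probability measure on $\Omega$. Suppose that there are random points $x,x'$ with law $\mu$ and a random $t\in\R^d$ such that $x'=x+v(t)$, with $t_d\ne0$ with positive probability. Let $\mathcal T$ be the intersection over $p$ of the $\sigma$-algebras generated by the coordinates $j\ge p$. Then the law of $x+z+v(\sigma)$, restricted to $\mathcal T$, is the same for all absolutely continuous $\sigma\in\R^d$ independent of $(x,z)$.
\end{lem}

\begin{proof}
Let $\Psi$ be bounded and $\mathcal T$-measurable, and put $\psi(x):=\E_z\Psi(x+z)$. We first show that $\psi(x)=\psi(x')$ almost surely.

Take $N>2\deg K$. Given $x$, choose $y_j\in N^{-1}\Z/\Z$ independently, with probabilities $K(y_j-x_j)/N$. Let the $z'_j$ be independent with density $K$. Given $x$, the point $y+z'$ has the same law as $x+z$. Thus $\psi(x)=\E[\Psi'(y)\mid x]$ for a bounded $\mathcal T$-measurable function $\Psi'$.

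The past and future tails of a finite-valued stationary process coincide modulo null sets \cite{RS}. We may therefore replace $\Psi'$ by a function $\Psi''$ of the past tail of $y$. For inputs $x$ and $x+v(t)$, the laws of $y_j$ differ in total variation by $O(|j|\alpha^j)$ as $j\to-\infty$. The outputs can thus be coupled to agree for all but finitely many negative $j$. Hence $\E[\Psi''(y)\mid x]$ is unchanged when any $v(t)$ is added to $x$, which proves the claim.

Apply the claim to the functions $\Psi(S^{-n}(\cdot)+v(s))$ and use Fubini's theorem. Almost surely, for every $n$, the function $s\mapsto\psi(S^{-n}x+v(s))$ has period $A^{-n}t$ as an element of $L^\infty(\R^d)$. Let $\Phi(x,\cdot)$ be the convolution of $s\mapsto\psi(x+v(s))$ with a fixed test function, and put $\Gamma_i(x):=\sup_s|\partial_i\Phi(x,s)|$. The second derivatives of $\Phi$ in $s$ are uniformly bounded. So a period $w$ forces the derivative in the direction of $w$ to be $O(|w|)$.

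If $t_d\ne0$, then $A^{-n}t\to0$ and its direction tends to the first axis. Hence $\Gamma_1(S^{-n}x)\to0$ with positive probability, and the ergodic theorem gives $\Gamma_1=0$ almost everywhere. If $d=2$, it follows that $(0,\alpha^{-kn}t_2)$ is also a period of $\Phi(S^{-n}x,\cdot)$, and $\Gamma_2=0$ in the same way. Using countably many test functions, we see that $s\mapsto\psi(x+v(s))$ is essentially constant for $\mu$-almost every $x$. This proves the lemma.
\end{proof}

Let $\rho_p$ be the law of the coordinates $0,\dots,n-1$ of $z+v(\sigma_p)$. Let $\tau_p$ be the supremum, over $|w|\le1$, of the total variation distance between $\rho_p$ and its translate by $v(A^pw)$.

\begin{lem}\label{lem:scales}
For $0<\delta\le1$, at most $Cn\log^2(2/\delta)$ integers $p\ge0$ satisfy $\tau_p>\delta$. The constant $C$ does not depend on $n$ or $\delta$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be a finite set of such $p$, any two of which differ by at least $L:=\lceil C\log(2/\delta)\rceil$. For $p\in\mathcal P$, choose $|w_p|\le1$ and a set $B_p$ whose measures under $\rho_p$ and under its translate by $v(A^pw_p)$ differ by more than $\delta$. Let $b_p\in\{0,1\}$ be independent fair bits, and put $t:=\sum b_pA^pw_p$. Let $Y$ consist of $q:=\lceil400\delta^{-2}\rceil$ observations of the first $n$ coordinates of $v(t)$, each with its own independent copy of $z$ added.

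Suppose that the bits $b_{p'}$ with $p'>p$ are known. Subtract their contribution, and add an independent copy of $v(\sigma_p)$ to each observation. The lower bits contribute $A^pw$ with $|w|=O(\alpha^{-L/2})$. So, given all the bits, we obtain $q$ independent samples whose law is within $\delta/4$ of the translate of $\rho_p$ by $v(b_pA^pw_p)$. By Chebyshev's inequality, the frequency of $B_p$ determines $b_p$ with error probability at most $1/100$. Fano's inequality and the chain rule give $I(t;Y)\ge\#\mathcal P/2$.

On the other hand, round a coordinate of $v(t)$ to $q^{-1}\Z$. This changes the joint density of its $q$ observations by a bounded factor, because $\log(K*K)$ is Lipschitz. Each coordinate thus carries information at most $\log q+C$, and $I(t;Y)\le n(\log q+C)$. Splitting the integers into $L$ residue classes finishes the proof.
\end{proof}

\begin{lem}\label{lem:flat}
Under the assumptions of Lemma \ref{lem:tail}, the first $n$ coordinates $Y_0$ of $x+z+v(\sigma_0)$ satisfy $D(Y_0)=o(n)$.
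\end{lem}

\begin{proof}
Define $Y_p$ in the same way with $\sigma_p$. Its density is a trigonometric polynomial of bounded degree. Since $\alpha$ is transcendental, the nonconstant coefficients tend to $0$ as $p\to\infty$, by the Riemann--Lebesgue lemma. So $D(Y_p)\to0$, and \eqref{eq:chain} gives
\[
D(Y_0)=\sum_{p\ge0}i_p,\qquad i_p:=I(u_{p+1};Y_{p+1}).
\]
We bound $i_p$ in two ways.

By stationarity, $i_p$ is at most the information $\epsilon_p$ about $u_0$ in the coordinates $j\ge k(p+1)$ of $x+z+v(\sigma_0)$. This does not depend on $n$, and is at most $I(u_0;\sigma_0)<\infty$. Lemma \ref{lem:tail} and reverse martingale convergence give $\epsilon_p\to0$.

Next, removing the independent summand $x$ can only increase $i_p$. After removing it, let $\mathsf L$ be the density of the joint law of $(u_{p+1},Y_{p+1})$ with respect to the product of the marginals. Expectations of $\mathsf L$ refer to this product. We have $\E|\mathsf L-1|\le C\tau_p$. We also have $\E\mathsf L^2\le C$, by data processing from the pair $(u_0,\sigma_0)$. Indeed, for that pair the second moment is at most the supremum of the density of $\sigma_{-1}$ times $|\operatorname{supp}g|$. Since $\mathsf L\log\mathsf L-\mathsf L+1\le C|\mathsf L-1|^{3/2}$, the Cauchy--Schwarz inequality gives $i_p\le C\sqrt{\tau_p}$.

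Hence, for every small $\epsilon>0$, Lemma \ref{lem:scales} yields
\[
D(Y_0)\le O_\epsilon(1)+\sum_p\min\{\epsilon,C\sqrt{\tau_p}\}\le O_\epsilon(1)+Cn\int_0^\epsilon\log^2(C/\delta)\,d\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Approximating from above, we may assume that $F$ is positive and Lipschitz. Then $F_n(\omega+v(t))$ varies by a bounded factor on each cell $A^{-n}(l+[0,1]^d)$, $l\in\Z^d$. The cells meeting $[0,1]^d$ lie in a fixed cube. Integrating cell by cell, we see that the supremum for a concatenation of two products is at most $C$ times the product of their suprema. This gives the last assertion, and also $\Lambda_{n+n'}\le C\Lambda_n\Lambda_{n'}$. As $\Lambda_n$ is continuous in $\alpha$, it remains to prove the bound for one fixed $\alpha$.

Put $a:=\limsup N^{-1}\log\Lambda_N$ and $f:=\log F$. Choose $\omega^{(N)}$ attaining $\Lambda_N$. Let $\xi\in[0,1]^d$ have density $F_N(\omega^{(N)}+v(\xi))/\Lambda_N$, and let $i$ be independent and uniform in $\{0,\dots,N-1\}$. Taking integer and fractional parts coordinatewise, put
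\[
t:=\{A^i\xi\},\qquad \omega:=S^i\omega^{(N)}+v(\lfloor A^i\xi\rfloor),\qquad x:=\omega+v(t)=S^i(\omega^{(N)}+v(\xi)).
\]
Pass to a subsequence along which $N^{-1}\log\Lambda_N\to a$ and $(\omega,t)$ converges in law. The limit law $\mu$ of $x$ is $S$-invariant, and $h(\xi)/N\to a-\int f\,d\mu$.

Let $\zeta_n$ be independent and uniform on $A^{-n}[0,1]^d$, and put $h_n:=h(t+\zeta_n\mid\omega)$. Write $H_l:=H(\lfloor A^l\xi\rfloor)$, so that $H_l\ge l\log\det A+h(\xi)$. Given $i$ and $\lfloor A^i\xi\rfloor$, the point $t+\zeta_n$ determines $\lfloor A^{i+n}\xi\rfloor$ up to boundedly many choices. Before passing to the limit, we therefore have
\[
h_n\ge\frac1N\sum_{l<N}(H_{l+n}-H_l)-n\log\det A-C\ge\frac{n\,h(\xi)}N-C-o_{N\to\infty}(1).
\]
Relative entropy is jointly lower semicontinuous. So in the limit $h_n\ge n(a-\int f\,d\mu)-C$ for all $n$.

The ergodic component of $x$ is determined by its backward averages, and these are the same for $\omega$. It is therefore a function of $\omega$. Condition on it and apply Fatou's lemma, using $h_n\le C$. We may then assume that $\mu$ is ergodic and that
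\begin{equation}\label{eq:var}
a\le\int f\,d\mu+\limsup_{n\to\infty}h_n/n .
\end{equation}
If $t$ is a function of $\omega$, then $h_n=-n\log\det A$, and $e^a\le\alpha^{-dk}\max F$.

Otherwise, let $t'$ be a conditionally independent copy of $t$ given $\omega$. Apply Lemma \ref{lem:flat} to $x$ and $x'=\omega+v(t')$, using dimension $1$ if the second coordinates of $t$ and $t'$ agree almost surely. We obtain a bounded independent variable $\sigma\in\R^d$ for which the first $kn$ coordinates of $x+z+v(\sigma)$ have relative entropy $o(n)$. Let $Y$ be the first $kn$ coordinates of $x+z+v(\zeta_n)$. By \eqref{eq:chain} and data processing,
\[
D(Y)\le o(n)+I(\sigma;t+\zeta_n+\sigma\mid\omega)\le o(n)-h_n .
\]
If $K$ is sufficiently concentrated near $0$, the variational inequality for relative entropy gives
\[
D(Y)\ge\E\log F_n(Y)-n\log\int F\ge n\Big(\int f\,d\mu-\epsilon-\log\int F\Big)-C .
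\]
Together with \eqref{eq:var}, this shows that $a\le\log\int F+\epsilon$ for every $\epsilon>0$.
\end{proof}

\subsection{Varying the base}
Fix $1<\alpha_1<\alpha_2$.

\begin{lem}\label{lem:lin}
Let $L>1$, $\alpha_0\in[\alpha_1,\alpha_2]$, $p=2n/3+O(1)$ and $J=[\alpha_0-\alpha_0^{-p},\alpha_0+\alpha_0^{-p}]$. Let $F^{(j)}$ be positive functions on $\T$, and let $\Theta$ be a positive function on $\T^{n-p+1}$. Assume that their logarithms are Lipschitz in each variable, with a bounded constant. Then
\begin{multline*}
\frac1{|J|}\int_J\int_1^L\prod_{j<p}F^{(j)}(\xi\alpha^j)\,\Theta(\xi\alpha^p,\dots,\xi\alpha^n)\,d\xi\,d\alpha\\
\le n^{O(1)}\int_0^{L+1}\prod_{j<p}F^{(j)}(\xi\alpha_0^j)\,d\xi\cdot\sup_\omega\int_{[0,1]^2}\Theta(\omega+v_{\alpha_0}(s))\,ds .
\end{multline*}
\end{lem}

\begin{proof}
Cut the domain into squares $\xi=\xi_0+u\alpha_0^{-p}$, $\alpha=\alpha_0+u'\alpha_0^{-p}$, with $|u|,|u'|\le1$. On a square, $\xi\alpha^j$ varies by $O(n\alpha_0^{j-p})$ for $j<p$. So the first product varies by a factor $n^{O(1)}$. For $0\le j\le n-p$,
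\[
\xi\alpha^{p+j}=\xi_0\alpha_0^{p+j}+(s_1+js_2)\alpha_0^j+O(n^2\alpha_0^{-n/3}),\qquad s_2:=\xi_0u'/\alpha_0,\quad s_1:=u+ps_2 .
\]
The error changes $\Theta$ by a bounded factor. The map $(u,u')\mapsto s$ has Jacobian comparable to $1$, and its image is covered by $O(n)$ unit squares. Now sum over $\xi_0$.
\end{proof}

For $P=\sum c_jX^j\in\Z[X]$, put $\wt(P):=\sum\log(1+|c_j|)$.

\begin{lem}\label{lem:sparse}
Let $\kappa>0$ be small in terms of $\alpha_1,\alpha_2$. For almost every $\alpha\in[\alpha_1,\alpha_2]$ there is $N_0$ with the following property. If $P$ has degree $N\ge N_0$, $|c_{N-i}|\le\kappa^{-14}\alpha_1^{i/2}$ for all $i$, and $|P(\alpha)|\le\alpha_1^{N/2}$, then $\wt(P)>\kappa N$.
\end{lem}

\begin{proof}
The number of $P$ of degree $N$ with $\wt(P)\le\kappa N$ is at most
\[
e^{\sqrt\kappa N}\Big(\sum_{c\in\Z}(1+|c|)^{-1/\sqrt\kappa}\Big)^{N+1}\le Ce^{2\sqrt\kappa N}.
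\]
Suppose that the coefficient bounds hold, and put $P^*(w):=w^NP(1/w)$. Then $|P^*(0)|\ge1$, and $|P^*|\le C\kappa^{-14}$ on $|w|\le\alpha_1^{-2/3}$. By Jensen's formula, $P^*$ has at most $q:=C\log(1/\kappa)$ zeros $w_l$ in $|w|<\alpha_1^{-3/4}$. Dividing by their Blaschke product and using Harnack's inequality, we get $|P^*(w)|\ge\kappa^C\prod|w-w_l|$ for $|w|\le1/\alpha_1$.

Thus $|P(\alpha)|\le\alpha_1^{N/2}$ holds on a set of $\alpha$ of measure $O_\kappa(\alpha_1^{-N/(2q)})$. For small $\kappa$ we have $2\sqrt\kappa<(\log\alpha_1)/(2q)$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Relation between consecutive constraints}\label{sec:step}

Fix a sequence of smooth probability densities on $\T$ whose supports shrink to $0$. A \emph{weight} is a function $f=\chi*\gamma*\gamma$, where $\gamma$ belongs to this sequence and $\chi=1_V/|V|$. Here $V$ is $\T$ or a closed interval with rational endpoints. The weight is \emph{admissible} for $\alpha$ if $|V|>1/\alpha$ and $\eta(|V|)<2\log\alpha$. The constant $1$ is always admissible.

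A sequence $(f_j)_{j\ge0}$ of weights is \emph{$B$-regular} if it changes at most $B$ times and has at most $B$ inadmissible terms. Put
\[
W_n(\xi):=\prod_{0\le j<n}f_j(\xi\alpha^j).
\]
The next proposition says that each new constraint removes very nearly the expected proportion of the survivors.

\begin{prop}\label{prop:step}
Almost every $\alpha>1$ has the following property. For every finite set $\mathcal F$ of weights, every $B$, and every sufficiently small $\kappa\in\{2^{-1},2^{-2},\dots\}$, there is $n_0$ such that
\begin{equation}\label{eq:step}
\Big|\int\phi\,(W_{n+1}-W_n)\,d\xi\Big|\le\kappa^{13}\sum_{0\le i\le n/2}4^{-i}\int\phi\,W_{n-i}\,d\xi+e^{-\kappa^{12}n}.
\end{equation}
This holds for all $n\ge n_0$, all $B$-regular sequences in $\mathcal F$, and all $\phi:\R\to[0,1]$ supported in $[1,2]$ with Lipschitz constant at most $\alpha^{n/2}$.
\end{prop}

\begin{proof}
Admissibility is an open condition on $\alpha$, and there are countably many weights. We may therefore fix $\mathcal F$, $B$, a rational interval $[\alpha_1,\alpha_2]$ and a small $\kappa$, and consider sequences that are $B$-regular for $\alpha_1$. It is enough to treat almost every $\alpha$ in a compact set $\mathcal K\subseteq[\alpha_1,\alpha_2]$ of transcendental numbers on which Lemma \ref{lem:sparse} holds with a common $N_0$. The constants $b,C>0$ below do not depend on $\kappa$, but the terms $o(n)$ may.

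Write $f_j=\chi_j*\gamma_j*\gamma_j$. Since $\gamma_j$ is a smooth density, $|\widehat\gamma_j(c)|\le(1+|c|)^{-b}$ for all $c\in\Z$. If $\Phi$ is a function of some of the coordinates $x_j$, then $\Phi^\gamma$ denotes its convolution with $\gamma_j$ in each of them. In integrals over $\xi$ we evaluate at $x_j=\xi\alpha^j$. Frequency vectors are identified with integer polynomials.

For each $\delta>0$, Proposition \ref{prop:upper} gives
\begin{equation}\label{eq:mass}
\int_0^1\prod_{j<n}\big(f_j(\omega_j+\xi\alpha^j)+\delta\big)\,d\xi\le(1+\delta)^ne^{o(n)},
\end{equation}
uniformly in $\omega$, in $\alpha\in\mathcal K$ and in the sequence. As $\delta$ is arbitrary, we absorb $(1+\delta)^n$ into $e^{o(n)}$. Put
\[
r:=\lfloor\kappa^2n\rfloor,\qquad m:=n-r,\qquad\epsilon:=e^{-\kappa^4n},\qquad k:=\kappa^{-6},
\]
and choose $p=2n/3+O(k)$ so that $k$ divides $R:=m-p$. Cover $\mathcal K$ by intervals $J$ as in Lemma \ref{lem:lin}, with centres $\alpha_0\in\mathcal K$ and bounded total length. Let $\alpha\in J\cap\mathcal K$. Finally, let $\psi$ be the probability density proportional to $(\sin(\pi t/2)/t)^4$. It is positive on $[0,1]$, has a finite first moment, and satisfies $0\le\widehat\psi\le1_{[-1,1]}$.

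\emph{Step 1: truncation.} For $0\le i\le r$, let $g_i$ be the Fourier partial sum of $\chi_{n-i}*\gamma_{n-i}$ over $|c|\le\kappa^{-14}\alpha_1^{i/2}$. Put
\[
\Delta(x_m,\dots,x_n):=(g_0(x_n)-1)\prod_{i=1}^rg_i(x_{n-i}).
\]
All these factors are bounded in $C^1$ by a constant $C_0$. By smoothness, the error in the $i$th partial sum is at most $\kappa^{13}(4C_0)^{-i}$. Replacing the factors one at a time, in the order $i=0,1,\dots,r$, we get
\[
|W_{n+1}-W_n-W_m\Delta^\gamma|\le\kappa^{13}\sum_{i\le r}4^{-i}W_{n-i}.
\]
So it suffices to prove $|\int\phi W_m\Delta^\gamma\,d\xi|\le e^{-\kappa^{12}n}$. We also note that $|\Delta^\gamma|\le O_\delta(1)\prod_{m\le j<n}(f_j+\delta)$.

\emph{Step 2: smoothing in $\xi$.} Define a function of $x_m,\dots,x_n$ by
\[
G_\alpha(x):=\int\Delta\big(x+\epsilon t(1,\alpha,\dots,\alpha^r)\big)\psi(t)\,dt .
\]
Replacing $\Delta^\gamma$ by $G_\alpha^\gamma$ in our integral amounts to averaging the translates of $\phi W_m$ by $\epsilon t\alpha^{-m}$. We have
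\[
|(\phi W_m)'|\le O_\delta(\alpha^m)\,1_{[1,2]}\prod_{j<m}(f_j+\delta).
\]
By \eqref{eq:mass}, the replacement costs at most $\epsilon e^{o(n)}$. Moreover, $G:=G_{\alpha_0}$ satisfies $\|G_\alpha-G\|_\infty\le C^r\alpha_0^{-p}\le\epsilon$. It therefore remains to bound $\int_1^2W_m|G^\gamma|\,d\xi$, which does not involve $\phi$.

\emph{Step 3: $G$ is small in mean.} By Parseval's identity,
\[
\|G\|_2^2=\sum_P|\widehat\Delta(P)|^2\,\widehat\psi(\epsilon P(\alpha_0))^2 .
\]
Since $g_0-1$ has mean zero, each contributing $P=\sum c_jX^j$ has degree exactly $r$. It satisfies the coefficient bounds of Lemma \ref{lem:sparse}, and $|P(\alpha_0)|\le1/\epsilon\le\alpha_1^{r/2}$. Hence $\wt(P)>\kappa r$. With $\theta_j(y):=\int\chi_{m+j}(x)\chi_{m+j}(x+y)\,dx$, we obtain
\[
\|G\|_2^2\le e^{-2b\kappa r}\sum_P\prod_j|\widehat\chi_{m+j}(c_j)|^2\,\widehat\psi(\epsilon P(\alpha_0))
=e^{-2b\kappa r}\int\prod_{j=0}^r\theta_j(\epsilon t\alpha_0^j)\,\psi(t)\,dt .
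\]
Each $\theta_j$ is a probability density, bounded by $\alpha_1$ when $f_{m+j}$ is admissible. By Proposition \ref{prop:upper}, the last integral is at most $\epsilon^{-1}e^{o(n)}$. As $\kappa$ is small, we conclude that
\begin{equation}\label{eq:G}
\|G\|_1\le\|G\|_2\le\epsilon .
\end{equation}

\emph{Step 4: a majorant with few frequencies.} Consider an admissible weight, with $\chi=1_V/|V|$. The squared moduli of the Fourier coefficients of $\sqrt\chi$ are the numbers $p_c$ for $\ell=|V|$. Let $\Pi$ be the part of the Fourier series of $\sqrt{\chi^{\otimes k}}$ on those $c\in\Z^k$ with $\prod p_{c_i}\ge\alpha_1^{-2k}$. It has at most $\alpha_1^{2k}$ terms. We have $\eta(|V|)<2\log\alpha_1$ and $\sum p_c\log^2p_c<\infty$, so Chebyshev's inequality gives
\[
\big\|\sqrt{\chi^{\otimes k}}-\Pi\big\|_2^2\le C/k .
\]
Call $x\in V^k$ \emph{exceptional} if $4|\Pi(x)|^2\le\chi^{\otimes k}(x)$. The exceptional points form a closed set of $\chi^{\otimes k}$-mass at most $C/k$. Put $M:=1+4\sum|\Pi|^2$, where the sum runs over the admissible members of $\mathcal F$.

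Divide the coordinates $p\le j<m$ into blocks of length $k$. All but at most $2B$ blocks carry a single admissible weight. Let $N(x)$ count those among them on which $x$ is exceptional. Let $\mathcal M$ be the product of $M$ over all blocks, and put $\mathcal B:=2^{N}\prod_{p\le j<m}\chi_j$. Distinguishing whether $N\le\kappa^{11}n$, we get
\[
\prod_{p\le j<m}\chi_j\le e^{o(n)}C^{\kappa^5n}\mathcal M+2^{-\kappa^{11}n}\mathcal B .
\]
Convolving twice gives a bound for $\prod_{p\le j<m}f_j$.

On a block with a single admissible weight, the factor of $\mathcal B$ has integral at most $1+C/k$ and maximum at most $2|V|^{-k}\le\alpha_1^k$. The functions $\mathcal B^{\gamma\gamma}$ and $G^\gamma$ are averages of translates of $\mathcal B$ and $\Delta^\gamma$. Proposition \ref{prop:upper} with $d=1$ therefore gives
\begin{equation}\label{eq:B}
2^{-\kappa^{11}n}\int_1^2W_p\,\mathcal B^{\gamma\gamma}|G^\gamma|\,d\xi\le2^{-\kappa^{11}n}(1+C/k)^{n/k}e^{o(n)}\le e^{-\kappa^{11}n/2}.
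\end{equation}

\emph{Step 5: averaging over $\alpha$.} Let $\gamma_j^+$ be the Fourier partial sum of $\gamma_j$ of degree $\kappa^{-14}$, plus the constant $\kappa^7$. Then $\gamma_j^+\ge\gamma_j+\kappa^7/2$. Let $\Theta$ be the convolution of $\mathcal M^\gamma|G|$ with $\gamma_j^+$ in each coordinate $p\le j\le n$. Thus $\mathcal M^{\gamma\gamma}|G^\gamma|\le\Theta$. Unless $\Theta=0$, its logarithm is Lipschitz in each variable, with a constant independent of $n$.

Define $\widetilde M$ and $\widetilde{\mathcal M}$ like $M$ and $\mathcal M$, after replacing the coefficients of each $\Pi$ by their moduli. Then $\widetilde M\ge0$ and $\int\widetilde M\le C$. The Cauchy--Schwarz inequality gives $\max\widetilde M\le C\alpha_1^{2k}$. The Fourier coefficients $a(P)$ of $\widetilde{\mathcal M}$ are nonnegative and dominate those of $\mathcal M$.

Write a frequency of $\Theta$ as $T=P+X^RQ$, with $\deg P<R$ and $\deg Q\le r$. Its coefficients are at most $\kappa^{-14}$ in modulus, and \eqref{eq:G} gives
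\[
|\widehat\Theta(T)|\le(1+\kappa^7)^n\,e^{-b\wt(T)}\,\epsilon\,a(P).
\]
Put $\lambda(T):=\widehat\psi(T(\alpha_0))\,\widehat\psi(\alpha_0T'(\alpha_0))\ge0$. Since $\psi$ is positive on $[0,1]$,
\[
\sup_\omega\int_{[0,1]^2}\Theta(\omega+v_{\alpha_0}(s))\,ds\le C\sum_T|\widehat\Theta(T)|\,\lambda(T).
\]
For fixed $Q$, the sum $\sum_Pa(P)\lambda(T)$ is the integral of $\widetilde{\mathcal M}(v_{\alpha_0}(s))\psi(s_1)\psi(s_2)$ against a character. By Proposition \ref{prop:upper} with $d=2$, it is at most $C^{n/k}e^{o(n)}$.

If $Q\ne0$ and $\lambda(T)\ne0$, then Lemma \ref{lem:sparse} gives $\wt(T)>\kappa R\ge\kappa n/4$. There are at most $(3\kappa^{-14})^{r+1}\le e^{b\kappa n/4}$ choices of $Q$. So the bound for all $Q\neq0$ together is no larger than the bound for $Q=0$. The supremum above is therefore at most $(1+\kappa^7)^nC^{n/k}\epsilon\,e^{o(n)}$. Lemma \ref{lem:lin} and \eqref{eq:mass} now give
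\[
\frac1{|J|}\int_J e^{o(n)}C^{\kappa^5n}\int_1^2W_p\,\Theta\,d\xi\,d\alpha\le\exp\big((-\kappa^4+C\kappa^5)n+o(n)\big)\le e^{-\kappa^4n/2}.
\]
There are only $O(n^B)$ possibilities for $(f_0,\dots,f_n)$. Apply Markov's inequality, sum over $J$, and use the Borel--Cantelli lemma. For almost every $\alpha\in\mathcal K$ and all large $n$, the integrand over $J$ is at most $e^{-\kappa^4n/4}$ for all these sequences. Together with \eqref{eq:B} and Step 2, this proves \eqref{eq:step}.
\end{proof}

\section{Completion of the proofs of Theorems \ref{th:1} and \ref{th:2}}

\begin{proof}[Proof of Theorem \ref{th:1} (1)]
We may replace $\xi$ by $\pm\xi\alpha^N$. By countability, it suffices to fix an integer $L$, a finite union $U$ of closed rational intervals, and $1<\alpha_1<\alpha_2<\min\{\alpha_1^2,1/|U|\}$. We must show that $\mathcal Z(\alpha,U)\cap[2,L-1]$ is empty for almost every $\alpha$ in any compact set $\mathcal K\subseteq[\alpha_1,\alpha_2]$ of transcendental numbers.

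Choose a positive Lipschitz function $F\le1$ that equals $1$ near $U$ and satisfies $\theta:=\max\{\int F,\alpha_1^{-2}\}<1/\alpha_2$. Let $J$ be as in Lemma \ref{lem:lin}, with $\alpha_0\in\mathcal K$. That lemma, and Proposition \ref{prop:upper} with $d=1$ and $d=2$, give
\[
\frac1{|J|}\int_J\int_1^L\prod_{j\le n}F(\xi\alpha^j)\,d\xi\,d\alpha\le e^{o(n)}\alpha_0^{-p}\theta^{\,n-p}.
\]
If $\mathcal Z(\alpha,U)$ meets $[2,L-1]$, the inner integral is at least $c\alpha_0^{-n}$, with $c>0$ independent of $n$. Such $\alpha$ therefore have relative measure at most $e^{o(n)}(\alpha_2\theta)^{n-p}$ in $J$. Cover $\mathcal K$ by such intervals with bounded total length, and let $n\to\infty$.
\end{proof}

From now on, $\alpha$ is transcendental and satisfies Proposition \ref{prop:step}.

\begin{lem}\label{lem:ind}
Let $K\ge1$ and $K\kappa\le2^{-16}$, and let $N$ be large in terms of $\kappa$. Suppose that numbers $a_n\ge0$ satisfy
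\begin{equation}\label{eq:rec}
a_{n+1}\ge a_n-\kappa^{13}\sum_{0\le i\le n/2}4^{-i}a_{n-i}-2e^{-\kappa^{12}n}\qquad(n\ge N).
\end{equation}
If the inequalities
\begin{equation}\label{eq:hyp}
a_n\ge e^{-\kappa^{12}n/2},\qquad a_{n-i}\le K2^ia_n\quad(0\le i\le n/2)
\end{equation}
hold for $n=N$, then they hold for all $n\ge N$, and $a_{n+1}\ge(1-3K\kappa^{13})a_n$.
\end{lem}

\begin{proof}
Assume \eqref{eq:hyp} at $n$. The sum in \eqref{eq:rec} is at most $2Ka_n$, and the last term is at most $\kappa^{13}a_n$. This gives the stated inequality. Since $1-3K\kappa^{13}\ge\max\{1/2,e^{-\kappa^{12}/2}\}$, it implies \eqref{eq:hyp} at $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1} (2)]
Let $U'$ be a closed interval containing a neighbourhood of $\overline U$. If $\xi\in\mathcal Z(\alpha,U)$, then every point within $c\alpha^{-n}$ of $\xi$ has its first $n$ terms in $U'$. By Proposition \ref{prop:upper}, such points have measure at most $e^{o(n)}|U'|^n$ in each unit interval. Letting $|U'|\to|U|$ gives the upper bound for the dimension.

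For the lower bound, take an admissible weight $f$ supported in $U$, with $\ell=|V|$ close to $|U|$. Let $0<s<1+\log\ell/\log\alpha$. Put $f_j=1$ for $j<N$ and $f_j=f$ for $j\ge N$, where $N$ will be large. Consider the compact set
\[
E:=\{\xi\in[1,2]\mid\xi\alpha^j\in\operatorname{supp}f\text{ for all }j\ge N\}.
\]
Since $\alpha^NE\subseteq\mathcal Z(\alpha,U)$, it is enough to show that $\dim_HE\ge s$.

Otherwise, $E$ is covered by finitely many open intervals with lengths of the form $\alpha^{-q}$, $q\ge N$, with at most $\alpha^{sq}$ intervals for each $q$. Let $\theta_q:\R\to[0,1]$ vanish on the intervals of length $\alpha^{-q}$, equal $1$ outside their triples, and be $\alpha^q$-Lipschitz. Let $\phi$ be a fixed tent function on $[1,2]$ with values in $[0,1]$, and put
\[
\phi_n:=\phi\prod_{N\le q\le n/3}\theta_q,\qquad a_n:=\int\phi_nW_n\,d\xi .
\]
We have $W_q\le\ell^{-q}$. Applying Proposition \ref{prop:upper} to the remaining factors on each interval, we get
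\[
\int(1-\theta_q)W_{3q}\,d\xi\le\alpha^{(s-1)q}\ell^{-q}e^{o(q)}\le e^{-cq},
\]
where $c>0$ does not depend on $N$ or on the cover.

Choose $\kappa$ small, with $\kappa^{12}<c/3$, and then $N$ large. The functions $\phi_n$ decrease with $n$ and have Lipschitz constant $O(\alpha^{n/3})$. So Proposition \ref{prop:step} gives \eqref{eq:rec}. Since $a_n=\int\phi$ for $n\le N$, Lemma \ref{lem:ind} shows that $a_n>0$ for all $n$. For large $n$, the function $\phi_n$ vanishes on the whole cover. By compactness, some point of $E$ lies outside the cover, a contradiction.

It remains to estimate $\eta$. For an interval $V$ of length $\ell$ and $x\ge0$, we have $\sum p_c\cos(2\pi cx)=|V\cap(V+x)|/\ell\ge1-x/\ell$. Hence
\[
\sum_cp_c\log(1+\pi^2\ell^2c^2)=2\int_0^\infty\sum_cp_c(1-\cos2\pi cx)\frac{e^{-2x/\ell}}x\,dx\le1 .
\]
Also $\sum_c(1+\pi^2\ell^2c^2)^{-1}=\ell^{-1}\coth\ell^{-1}$. Gibbs' inequality now gives
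\[
\eta(\ell)\le1+\log(\ell^{-1}\coth\ell^{-1}).
\]
For $\ell>1/\alpha$ this is less than $2\log\alpha$ as soon as $\alpha\tanh\alpha>e$, which holds for $\alpha\ge11/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Theorem \ref{th:1} (1) covers $s<1/(2\alpha)$. We have $0\in E(\alpha,0)$. Almost every $\xi$ is normal in base $\alpha$ \cite[Chapter 1]{Bu}, so $1/2\in\mathcal L(\alpha)$. Each $E(\alpha,s)$ is $\bP^0_3$, because $\{\limsup\le s\}$ is $\bP^0_3$ and $\{\limsup\ge s\}$ is $G_\delta$.

Let $\phi:\R\to[0,1]$ be Lipschitz and supported in $[1,2]$, and let $(f_j)$ be a sequence of weights that is eventually constant and admissible. Call this pair \emph{viable} if the numbers $a_n=\int\phi W_n\,d\xi$ are positive and $\liminf a_{n+1}/a_n\ge1$. A tent function together with the constant sequence $1$ is viable.

Suppose we are given a viable pair, any weight $g$, an admissible weight $f$, and $\delta>0$. We claim that for every large $N$ there is $\phi'\le\phi$, with support of diameter at most $\delta$, which forms a viable pair with
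\[
(f_0,\dots,f_{N-1},g,f,f,\dots).
\]
Write $\phi$ as a sum of $K$ nonnegative Lipschitz functions with supports of diameter at most $\delta$. Fix $\kappa$ small, and then take $N$ large. One of the summands $\phi'$ satisfies $\int\phi'W_N\ge a_N/K$. Let $a_n'$ be the integrals for $\phi'$ and the new sequence. By viability, they satisfy \eqref{eq:hyp} at $n=N$, and Proposition \ref{prop:step} gives \eqref{eq:rec}. Lemma \ref{lem:ind} yields $a'_{n+1}\ge(1-3K\kappa^{13})a'_n$ for all $n\ge N$. As $4K\kappa^{13}<(\kappa/2)^{12}/2$, the lemma applies again with $\kappa/2$ from some later time on. Repeating this proves the claim.

Now fix $1/(2\alpha)\le s<1/2$. For $\beta\in\N^{\N}$, put
\[
s_m:=s+\frac{1/2-s}{2\min\{m,\beta(m)\}}\qquad(m\ge1).
\]
Apply the claim repeatedly, at increasing times $N$. At stage $m$, take $\delta=1/m$, take $g$ supported within $1/m$ of $s_m$, and take $f$ admissible and supported in $[-s_m,s_m]$. Such an $f$ exists because $2s_m>1/\alpha$ and $\alpha\ge11/4$. Make the choices at stage $m$ depend only on $\beta(1),\dots,\beta(m)$.

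The supports of the successive functions $\phi$ shrink to a point $\pi(\beta)$, and $\pi$ is continuous. For the limiting sequence of weights and any $n$, the support at each late stage contains a point where $W_n>0$. Hence $\pi(\beta)\alpha^j\in\operatorname{supp}f_j$ for every $j$, and
\[
\limsup_{j\to\infty}\|\pi(\beta)\alpha^j\|=\limsup_{m\to\infty}s_m .
\]
This equals $s$ exactly when $\beta(m)\to\infty$. Thus $\pi^{-1}(E(\alpha,s))=\mathcal C_3$, and $E(\alpha,s)$ is $\bP^0_3$-complete.
\end{proof}

\section{Open problems}

\begin{prob}
Remove the condition on $\eta$ from Theorem \ref{th:1} (2). This would settle the existence of $Z$-numbers for almost every $\alpha\in(2,2.1)$. For almost every $\alpha$ near $1$, it would remove the logarithm from the bound of Peres and Schlag.
\end{prob}

\begin{prob}
The upper bound for the dimension in Theorem \ref{th:1} (2) holds for every transcendental $\alpha$. Does the lower bound? In particular, are there $Z$-numbers in base $e$?
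\end{prob}

\begin{prob}
Find the critical intervals for algebraic $\alpha$, where the constraints are not independent. Is there any $\alpha>1$ for which $\mathcal L(\alpha)$ is not closed?
\end{prob}

\end{document}
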